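\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\sJ}{\mathsf J}
\newcommand{\bF}{\mathbf F}
\newcommand{\be}{\mathbf e}
\newcommand{\Div}{\operatorname{div}}

\begin{document}
\title[An oscillator driven by general stationary noise]{An oscillator driven by general stationary noise: the fourth moment threshold}
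\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy of a weakly forced nonlinear oscillator on the diffusive time scale. We prove a diffusion limit that requires no mixing rate, no Gaussianity and no regularity of the spectrum of the noise. The noise is the sum of an arbitrarily small Ornstein--Uhlenbeck process and an independent stationary process with trivial remote past, whose normalized Fourier transforms have $p>4$ moments. The limit is Markov, depends only on the spectral density, and is independent of the realization of the second process. The exponent $4$ is sharp: we construct a bounded noise, with rapidly decaying covariance and uniformly bounded fourth moments, for which the energy makes jumps of order one. The proof combines an energy estimate with a stopping time decomposition.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a smooth restoring force, let $v$ be a stationary random process, and let $x$ solve
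\begin{equation}\label{e:osc}
  \ddot x_t+f(x_t)=\eps v(t)\,.
\end{equation}
Put $X_t=(x_t,\dot x_t)$ and $H(x,y)=\frac12y^2+F(x)$, where $F'=f$. The energy $H(X_t)$ needs a time of order $\eps^{-2}$ to change appreciably, so we set $X^\eps_t=X_{t/\eps^2}$. We ask for which noises the rescaled energy forgets the details of the forcing and converges to a Markov diffusion.

For white noise, convergence is the averaging principle of Freidlin and Wentzell~\cite{FW,FWe}. For colored noise it goes back to Stratonovich and Khasminskii~\cite{Kha}, and has been proved under quantitative mixing assumptions~\cite{PK,CE,BF}. Yan~\cite{Yan} obtained it across separatrices when the noise is a function of a diffusion on a torus. When correlations decay slowly, memory can survive in the limit, as it does for a tracer in a shear flow~\cite{KNR}. Gomez, Iyer, Le and Novikov~\cite{GILN} showed that it does not survive in~\eqref{e:osc} for Gaussian noise with algebraically decaying covariance, provided the oscillator is harmonic or the noise is a suitable superposition of Ornstein--Uhlenbeck processes. In the anharmonic case they build correctors from explicit conditional expectations of that noise. This leaves open whether the loss of memory is a property of special noises or of the oscillator.

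We show that it is a property of the oscillator, and we find where it stops. Write
\[
  \hat w_T(\xi)=\frac1{\sqrt T}\int_0^Tw(t)e^{i\xi t}\,dt
\]
for the normalized Fourier transform of a process $w$. Informally, our results are these.
\begin{enumerate}
\item If the period of the oscillator varies with the energy, and the noise has a small nondegenerate component, then the rate at which the noise decorrelates is irrelevant. The diffusion limit holds as soon as the Fourier transforms of the noise have more than four moments.
\item Four moments are not enough, even for a bounded noise whose covariance decays faster than any exponential.
\end{enumerate}

\subsection{The diffusion limit.}
Assume that $f$ has finitely many zeros and that $F(x)\to\infty$ as $|x|\to\infty$. Collapsing each connected component of a level set of $H$ to a point gives a finite tree $\Gamma$, the Reeb graph, and a projection $\Pi\colon\R^2\to\Gamma$. The exterior vertices are the local minima of $F$, the interior vertices are the separatrices, and one edge is unbounded. For a single well, $\Gamma$ is a half line and $\Pi=H$.

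We parametrize each edge by the energy $h$. A point $h$ of an open edge is a periodic orbit. Let $\Omega_h$ be the region it encloses, $\Lambda(h)$ its period, $\omega(h)=2\pi/\Lambda(h)$ its frequency, and $\sum_{n\ne0}y_n(h)e^{in\omega t}$ the Fourier series of its velocity. We make three assumptions.

\smallskip\noindent\textbf{(A1)} On every edge, $\Lambda'(h)\ne0$ for almost every $h$.

\smallskip\noindent\textbf{(A2)} We have $v=\kappa g+w$ and $w=w^r+w^s$, where $\kappa>0$ and $g,w^r,w^s$ are independent, centered, square integrable, measurable stationary processes. Here $g$ is the Ornstein--Uhlenbeck process with covariance $e^{-|t|}$, the remote past $\bigcap_t\sigma(w^r(s):s\le t)$ is trivial, and $w^s$ has a singular spectral measure. Either of $w^r,w^s$ may vanish.

\smallskip\noindent\textbf{(M$_p$)} We have $w(0)\in L^p(\P)$ and
\[
  \sup_{T>0}\int_\R\|\hat w_T(\xi)\|_{L^p(\P)}\,\frac{d\xi}{1+\xi^2}<\infty\,.
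\]

By Plancherel's identity, (M$_2$) always holds. Thus (M$_p$) does not restrict the covariance. It restricts how intermittent the Fourier transforms can be.

Write $\E v(t)v(0)=\frac1{2\pi}\int e^{i\xi t}\mu(d\xi)$, and let $S\in L^1(\R)$ be the density of the absolutely continuous part of $\mu$. Define
\begin{equation}\label{e:generator}
  \mathcal L=\frac1{2\Lambda}\,\partial_h(\Sigma\,\partial_h)\,,\qquad
  \Sigma(h)=\Lambda(h)\sum_{n\ne0}|y_n(h)|^2S(n\omega(h))\,.
\end{equation}
Let $\X$ be the diffusion on $\Gamma$ with generator $\mathcal L$ and with conservation of the flux $\Sigma\partial_h$ at the vertices. Since $\Sigma$ is only measurable, we construct $\X$ from its Dirichlet form in Section~\ref{s:limit}.

\begin{theorem}\label{t:main}
Assume \textup{(A1)}, \textup{(A2)}, and \textup{(M$_p$)} for some $p>4$. Suppose that $\X$ does not explode, and that $X_0$ has a density and is independent of the noise. Then, as $\eps\to0$, the process $\Pi(X^\eps)$ converges in distribution in $C([0,\infty);\Gamma)$ to $\X$ started from $\Pi(X_0)$. Moreover, for every bounded continuous function $\Psi$ on this space,
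\begin{equation}\label{e:quenched}
  \E\big[\Psi(\Pi(X^\eps))\,\big|\,w\big]\longrightarrow\E\Psi(\X)\quad\text{in probability.}
\end{equation}
\end{theorem}

By~\eqref{e:quenched}, the energy is asymptotically independent of the entire path of $w$, although $w$ may be responsible for almost all of the diffusion. If $F$ is a polynomial of degree at least four, as for the Duffing oscillator, then (A1) and non-explosion are automatic (Remark~\ref{r:explosion}).

In Section~\ref{s:noise} we check (M$_p$) for polynomials of long-range dependent Gaussian processes, and for moving averages of L\'evy processes with arbitrarily slowly decaying correlations. For Gaussian noise, all that remains of the hypotheses is a lower bound on the spectrum.

\begin{corollary}\label{c:gauss}
In Theorem~\ref{t:main}, the convergence of $\Pi(X^\eps)$ holds with \textup{(A2)} and \textup{(M$_p$)} replaced by the assumption that $v$ is a centered measurable stationary Gaussian process with $S(\xi)\ge c/(1+\xi^2)$ for some $c>0$. The singular part of $\mu$ is arbitrary and has no effect on the limit.
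\end{corollary}

\begin{remark}
The superpositions in~\cite{GILN} satisfy this lower bound, and~\eqref{e:generator} is the generator found there. The vertex conditions have the form obtained in~\cite{FW,FWe,Yan} and anticipated in~\cite{GILN}. What is new is the class of noises. Theorem~\ref{t:main} does not formally contain the results of~\cite{GILN}, which allow a deterministic initial point and do not need (A1). In our generality (A1) cannot be dropped, since a harmonic oscillator resonates with a periodic $w^s$. The component $\kappa g$ is used to exclude thin barriers to transport, which the spectral density cannot detect. We do not know how far this assumption can be weakened.
\end{remark}

\subsection{Failure at the critical exponent.}
Let $(t_i)_{i\in\mathbb Z}$ be the stationary renewal process whose gaps $T_i=t_{i+1}-t_i$ have the law $\P(T>t)=t^{-3/2}$, $t\ge1$. Independently, let $\xi_i$ be standard Gaussian variables and let $\varphi_i$ be uniform on $[0,2\pi]$. Define a sequence of chirps by
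\begin{equation}\label{e:chirp}
  w(t_i+s)=\cos\Big(\varphi_i+\xi_is+\frac{s^2}{2T_i}\Big)\,,\qquad0\le s<T_i\,.
\end{equation}

\begin{theorem}\label{t:sharp}
The process~\eqref{e:chirp} is bounded, centered and stationary, has trivial remote past, and satisfies
\begin{equation}\label{e:chirpBounds}
  |\E w(t)w(0)|\le e^{-t^2/2}\,,\qquad\sup_{T,\xi}\E|\hat w_T(\xi)|^4<\infty\,.
\end{equation}
In particular \textup{(M$_4$)} holds. Let $v=\kappa g+w$ with $\kappa\ge0$, let $f$ satisfy \textup{(A1)}, and let $X_0$ have a density and be independent of the noise. Then $H(X^\eps)$ is not tight in $C([0,\infty);\R)$ along any sequence $\eps\to0$.
\end{theorem}

For $\kappa>0$, the Gaussian noise with the same covariance does give a diffusion limit, by Corollary~\ref{c:gauss}. So the covariance alone does not decide whether stochastic averaging is valid. The mechanism is autoresonance~\cite{FF}: the oscillator occasionally locks its phase to a long chirp, and then changes its energy to follow the frequency.

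Here is a heuristic explanation of the exponent. In a time $\tau$ the noise moves the action by about $\eps\tau^{1/2}|\hat w_\tau|$. By (A1), this moves the phase by about $\eps\tau^{3/2}|\hat w_\tau|$. Perturbation theory therefore works up to times of order $\eps^{-2/3}$, the resonance broadening time of plasma physics~\cite{Dup}. Where $\hat w_\tau$ is unusually large, it breaks down earlier, and the noise acts as a local diffusivity of size $\eps^2|\hat w_\tau|^2$. The flux is this diffusivity times the gradient of the density, and the gradient is controlled only in $L^2$. Hence $|\hat w_\tau|^2$ should be square integrable. This is analogous to the square integrability of the stream matrix in~\cite{Oel}.

To turn this into a proof we give up on correctors, and compute the probability flux through almost every single orbit. The probabilistic input is the martingale approximation of Peligrad and Wu~\cite{PW} for Fourier transforms. Like~\cite{DK,BvR}, we exploit the invariance of Lebesgue measure. We also use a Poincar\'e inequality in the spirit of those for kinetic equations~\cite{AAMN}, and a Calder\'on--Zygmund decomposition of the time axis.

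\subsection{Plan of this paper.}
Section~\ref{s:noise} collects the properties of the noise. Section~\ref{s:flux} states the flux formula, Proposition~\ref{p:flux}, which is the core of the argument. We study the limiting process in Section~\ref{s:limit} and deduce Theorem~\ref{t:main} in Section~\ref{s:main}. The flux formula is proved in Section~\ref{s:proofFlux}, and Theorem~\ref{t:sharp} in Section~\ref{s:sharp}. Four computational lemmas are proved in the appendices.

\section{Properties of the noise}\label{s:noise}

We abbreviate $\|\cdot\|_{L^p(\P)}$ to $\|\cdot\|_p$. Since $\int\|\hat w_T(\xi)\|_2^2\,d\xi=2\pi\E w(0)^2$, condition (M$_p$) holds whenever $w(0)\in L^p$ and
\begin{equation}\label{e:hyper}
  \|\hat w_T(\xi)\|_p\le C\big(1+\|\hat w_T(\xi)\|_2\big)\,.
\end{equation}
By hypercontractivity, this is true for every $p$ if $w$ lies in a finite sum of Wiener chaoses. That covers centered polynomials of a stationary Gaussian process, and such a polynomial has trivial remote past if the Gaussian process does.

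Next, let $w(t)=\int_{-\infty}^tK(t-s)\,d\mathsf L_s$, where $\mathsf L$ is a centered L\'evy process with $p$ moments and $K\in L^2\cap L^p$. The remote past is trivial by the zero--one law. We have $\hat w_T(\xi)=\int\psi\,d\mathsf L$ with $\|\psi\|_{L^\infty}\le\|K\|_{L^2}$. Rosenthal's inequality bounds the $p$-th norm of this integral by $C(\|\psi\|_{L^2}+\|\psi\|_{L^p})$, which gives~\eqref{e:hyper}.

\begin{proof}[Proof of Corollary~\ref{c:gauss}]
Take $\kappa^2=c/4$. Realize $v$ as a sum of independent Gaussian processes $\kappa g+w^r+w^s$, where $w^s$ carries the singular part of $\mu$. The spectral density of $w^r$ is at least $c/(2+2\xi^2)$, so its logarithm is integrable against $d\xi/(1+\xi^2)$. By Krein's theorem~\cite{DM}, $w^r$ is a one-sided moving average of white noise, and hence has trivial remote past. Thus (A2) and~\eqref{e:hyper} hold.
\end{proof}

From here to the end of Section~\ref{s:proofFlux} we assume (A1), (A2) and (M$_p$), and without loss of generality $4<p\le6$. Let $\F_t$ be the completed $\sigma$-algebra generated by $(w^r(s))_{s\le t}$ and the whole path of $w^s$. Write $S=2\kappa^2/(1+\xi^2)+S_w$. For a frequency $\omega_0>0$ and a time interval $Q$, set
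\[
  \operatorname{osc}(Q)=\sum_{n\ne0}|n|^{-3}\sup_{s,t\in Q}\Big|\int_s^tw(t')e^{in\omega_0t'}\,dt'\Big|\,,\qquad
  m(\tau,\omega_0)=\frac{\|\operatorname{osc}([0,3\tau])\|_p}{\sqrt\tau}\,.
\]

\begin{lemma}\label{l:max}
On each compact subinterval of $(0,\infty)$, the functions $\omega_0\mapsto m(\tau,\omega_0)$ are bounded in $L^1$ uniformly in $\tau$.
\end{lemma}

\begin{lemma}\label{l:cond}
Let $W_n(s)=\tau^{-1/2}\int_0^{\tau s}w(t)e^{in\omega_0t}\,dt$. Fix integers $n,n'\ne0$ and $s,s'\in[0,1]$. As $\tau\to\infty$, the quantities
\[
  \big\|\E[W_n(s)|\F_0]\big\|_1\,,\qquad
  \big\|\E[W_n(s)W_{n'}(s')|\F_0]-\one_{n+n'=0}\,S_w(n\omega_0)\min(s,s')\big\|_1
\]
tend to zero locally in Lebesgue measure, as functions of $\omega_0$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{a:noise}.

\section{The flux formula}\label{s:flux}

\subsection{Action-angle coordinates}
Over an open edge we use the action $I=|\Omega_h|/2\pi$ and the angle $\theta\in\R/2\pi\mathbb Z$, measured from the left turning point. With $z=(x,y)$ we have $dz=dI\,d\theta$ and $dh=\omega\,dI$. The unperturbed vector field and the direction of the forcing are
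\[
  L=y\partial_x-f(x)\partial_y=\omega(I)\partial_\theta\,,\qquad\partial_y=a\,\partial_I+b\,\partial_\theta\,,
\]
where $a=y/\omega=\sum_{n\ne0}a_n(I)e^{in\theta}$. The functions $a,b$ are smooth, so $a_n$ and its derivatives decay faster than any power of $n$, locally uniformly in $I$. Put
\[
  D_g=\sum_{n\ne0}\frac{2\kappa^2|a_n|^2}{1+n^2\omega^2}\,,\qquad D_w=\sum_{n\ne0}|a_n|^2S_w(n\omega)\,.
\]
Then
\begin{equation}\label{e:SigmaD}
  \tfrac12\Sigma\,\partial_h=\pi(D_g+D_w)\,\partial_I\,.
\end{equation}

\subsection{The conditional density}
Let $\gamma$ be the standard Gaussian measure on $\R$. Given $\F_\infty$, the pair $(X,g)$ is a time inhomogeneous Markov process. It preserves $dz\,\gamma(d\mathsf g)$, because every realization of~\eqref{e:osc} preserves area.

Let $\cO$ be the whole plane, or one component of the complement of a periodic orbit. For each $\eps$, let $\rho_0(z,\mathsf g)$ be an $\F_0$-measurable random function with
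\[
  0\le\rho_0\le C_0\,,\qquad\int\rho_0\,dz\,d\gamma\le C_0\,,
\]
where $C_0$ is a fixed constant. Start $(X,g)$ from $\rho_0\,dz\,d\gamma$, and kill it when $X$ leaves $\overline\cO$. Let $\rho_t$ be its density at time $t$, given $\F_\infty$. This density is $\F_t$-measurable and obeys the same two bounds. Define
\[
  r=\int\rho\,d\gamma\,,\quad j=\int\mathsf g\rho\,d\gamma\,,\quad k=\int(\mathsf g^2-1)\rho\,d\gamma\,,\quad \mathsf d=\sqrt{j^2+k^2}\,,
\]
and $\cD=\partial_t+L+\eps w(t)\partial_y$.

\begin{lemma}\label{l:moments}
Let $\Psi(t,z)$ be absolutely continuous in $t$, $C^1$ in $z$, supported in $\cO$, and constant outside a compact set. Then
\begin{align}
  \frac d{dt}\int\Psi r\,dz&=\int r\,\cD\Psi\,dz+\eps\kappa\int j\,\partial_y\Psi\,dz\,,\label{e:r}\\
  \frac d{dt}\int\Psi j\,dz&=\int j\,(\cD\Psi-\Psi)\,dz+\eps\kappa\int(r+k)\,\partial_y\Psi\,dz\,.\label{e:j}
\end{align}
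Moreover, almost surely,
\begin{equation}\label{e:energy}
  \int_0^\infty\!\!\int\mathsf d^2\,dz\,dt\le C_0^2\,.
\end{equation}
\end{lemma}

\begin{proof}
The identities are It\^o's formula for $\Psi(t,X_t)$ and $g_t\Psi(t,X_t)$. To prove~\eqref{e:energy}, first ignore the killing, and freeze $g$ in~\eqref{e:osc} on time steps of length $\delta$. One step acts on the density by a measure preserving map, followed by the Ornstein--Uhlenbeck semigroup in $\mathsf g$. The latter multiplies the $n$-th Hermite coefficient by $e^{-n\delta}$, and the coefficients with $n=1,2$ are $j$ and $k/\sqrt2$. So each step lowers $\|\rho\|_{L^2}^2$ by at least $2\delta\int\mathsf d^2\,dz$, evaluated at the end of the step. As $\delta\to0$ the densities converge weakly in $L^2$, and lower semicontinuity gives
\[
  \|\rho_t\|_{L^2}^2+2\int_s^t\!\int\mathsf d^2\,dz\,dt'\le\|\rho_s\|_{L^2}^2\,.
\]
Killing at a fixed time only lowers the norm, so this inequality persists if we kill at times in $2^{-n}\mathbb N$. Now let $n\to\infty$.
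\end{proof}

\subsection{Statement of the formula}
Let $Y_\eps$ be any $\F_\infty$-measurable random variables with values in $[0,1]$. They will serve to prove~\eqref{e:quenched}. Set
\[
  u^\eps_t(z)=\E\big[Y_\eps\,r_{t/\eps^2}(z)\big]\,.
\]

\begin{proposition}\label{p:flux}
Suppose that $u^\eps\to u$ weakly-$*$ in $L^\infty((0,\infty)\times\R^2)$ along a sequence $\eps\to0$. Then $u_t$ is constant on the periodic orbits in $\cO$, and $\nabla u\in L^2((0,\infty)\times\mathsf K)$ for each compact $\mathsf K\subset\cO$. For every $T>0$, the limit
\begin{equation}\label{e:flux}
  \lim_{\eps\to0}\int_{\Omega_h}(u^\eps_T-u^\eps_0)\,dz=\frac12\Sigma(h)\int_0^T\partial_hu_t(h)\,dt
\end{equation}
exists for all orbits $h$ with $\overline{\Omega_h}\subset\cO$, and has the stated value for almost all of them. For orbits with $\R^2\setminus\Omega_h\subset\cO$, the same holds for the integral over $\R^2\setminus\Omega_h$, with the opposite sign.
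\end{proposition}

We postpone the proof to Section~\ref{s:proofFlux}.

\section{Properties of the limiting process}\label{s:limit}

On a compact interval where $\omega'\ne0$, the integrals $\int S(n\omega(h))\,dh$ are bounded uniformly in $n\neq0$. By (A1), it follows that $\Sigma<\infty$ almost everywhere. For a lower bound, let $\eta=(1+L)^{-1}y$, a continuous function on $\R^2$. Keeping only the contribution of $g$ gives
\[
  \Sigma(h)\ge2\kappa^2\oint_h\eta^2\,dt\,.
\]
Since $\eta$ cannot vanish on a nonconstant piece of trajectory, $\Sigma$ is bounded below on compact subsets of $\Gamma$ that contain no exterior vertex.

Consider the form $\frac12\int_\Gamma\Sigma|U'|^2\,dh$ in $L^2(\Gamma,\Lambda\,dh)$, on the compactly supported continuous functions that are absolutely continuous on the edges and have finite energy. By the lower bound it is closable. The functions in the domain of its closure are locally absolutely continuous on open edges and continuous at interior vertices. Since $\Sigma<\infty$ almost everywhere, the closure is a regular, strongly local Dirichlet form. We let $\X$ be the associated symmetric diffusion~\cite{FOT}, and $P_t$ its semigroup. We identify functions on $\Gamma$ with functions on the plane, and note that $\Pi$ maps $dz$ to $\Lambda\,dh$.

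\begin{lemma}\label{l:unique}
Let $u_0\in L^1\cap L^\infty$ be a function on $\Gamma$, and let $\lambda>0$. Then $U=\int_0^\infty e^{-\lambda t}P_tu_0\,dt$ is the only function in $L^1\cap L^\infty$ that is locally absolutely continuous on open edges, is continuous at interior vertices, and satisfies
\begin{equation}\label{e:resolvent}
  \frac12\Sigma(h)U'(h)=\int_{\Omega_h}(\lambda U-u_0)\,dz\quad\text{for almost every }h\,.
\end{equation}
\end{lemma}

\begin{proof}
To get~\eqref{e:resolvent}, test the resolvent equation against $\int\one_{\Omega_h}\varphi(h)\,dh$. Here $\varphi$ is bounded and supported on a compact subset of an open edge on which $\Sigma$ is bounded.

For uniqueness take $u_0=0$, and put $V(h)=\int_{\Omega_h}U\,dz$. On each edge
\[
  (UV)'=2\lambda V^2/\Sigma+\Lambda U^2\ge\Lambda U^2\,.
\]
The product $UV$ tends to zero at exterior vertices. At an interior vertex, its value on the upper edge is the sum of its values on the lower edges. Hence $U(h)V(h)\ge\int_{\Omega_h}U^2\,dz$ on the unbounded edge. Since $U\in L^1$, the function $V$ is bounded and $\liminf_{h\to\infty}|U(h)|=0$. Thus $U=0$.
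\end{proof}

\begin{remark}\label{r:explosion}
By Feller's test, $\X$ does not explode if and only if $\int^\infty|\Omega_h|\,\Sigma^{-1}dh=\infty$. Since $\oint y^2\,dt=|\Omega_h|$, this holds if $S$ is bounded on the frequencies $n\omega(h)$ of large orbits.

If $F$ is a polynomial of degree at least four, it holds for every $S\in L^1$. Indeed, for large $h$ scaling gives $\omega\to\infty$, $\omega'\asymp\omega/h$, $|\Omega_h|\asymp\Lambda h$ and $|y_n|^2\le Ch/n^2$. So $\int_h^{2h}\Sigma/|\Omega_{h'}|\,dh'\le Ch$, and Cauchy--Schwarz gives the divergence. In this case (A1) holds too, because $\Lambda$ is analytic on each edge and tends to $0$ or $\infty$ at its upper end.
\end{remark}

\section{Proof of the main theorem (Theorem~\ref{t:main})}\label{s:main}

By approximation in total variation, we may assume that the density of $X_0$ is bounded.

\subsection{Finite dimensional distributions}
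Take $\cO=\R^2$. We claim that if the projections of $u_0^\eps\,dz$ to $\Gamma$ converge weakly to $u_0\,\Lambda dh$, then the projections of $u^\eps_T\,dz$ converge weakly to $P_Tu_0\,\Lambda dh$ for each $T$.

Pass to a subsequence along which $u^\eps$ has a weak-$*$ limit $u$. By Proposition~\ref{p:flux}, $\int_{\Omega_h}u^\eps_T\,dz$ converges to a limit $M_T(h)$, with
\begin{equation}\label{e:MT}
  M_T(h)=\int_{\Omega_h}u_0\,dz+\frac12\Sigma(h)\int_0^T\partial_hu_t\,dt\quad\text{for almost every }h\,.
\end{equation}
Also $M_T(h)=\int_{\Omega_h}u_T\,dz$ for almost every $T$. Therefore $U=\int_0^\infty e^{-\lambda t}u_t\,dt$ satisfies~\eqref{e:resolvent}, and it lies in $L^1\cap L^\infty\cap H^1_{\rm loc}(\R^2)$.

At an interior vertex, each lower edge is separated from the upper edge by an arc of regular points of $H$. Near this arc, $U$ is an $H^1$ function of $H$ alone. So $U$ is continuous at interior vertices, and Lemma~\ref{l:unique} gives $u_t=P_tu_0$ for almost every $t$.

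By~\eqref{e:MT}, $\int\varphi M_T\,dh$ is continuous in $T$ for $\varphi$ as in the proof of Lemma~\ref{l:unique}. Hence $M_T(h)=\int_{\Omega_h}P_Tu_0\,dz$ for all $T$. The densities are bounded and $P_T$ conserves mass, so the claim follows.

Now let $0\le t_1<\dots<t_n$, let $\Psi_i\ge0$ be bounded continuous functions on $\Gamma$, and suppose that $\E Y_\eps$ converges. We show by induction that
\begin{equation}\label{e:fdd}
  \E\Big[Y_\eps\prod_{i\le n}\Psi_i(\Pi X^\eps_{t_i})\Big]\to(\lim\E Y_\eps)\;\E\prod_{i\le n}\Psi_i(\X_{t_i})\,.
\end{equation}
The case $n=1$ is the claim. For the inductive step, consider the conditional density of $(X,g)$ at time $t_{n-1}/\eps^2$, weighted by $\prod_{i<n}\Psi_i(\Pi X^\eps_{t_i})$. It is bounded and $\F_{t_{n-1}/\eps^2}$-measurable. By stationarity we may move the origin of time there and use it as $\rho_0$. The inductive hypothesis identifies the limit of the initial data, and the claim then gives~\eqref{e:fdd}.

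\subsection{Tightness}
Let $[h_0,h_1]$ be an interval in an open edge, and let $\mathsf K\subset\R^2$ be compact. Start $X$ from Lebesgue measure on $\mathsf K\cap\Omega_{h_0}$, and let $\beta_\eps(T)$ be the measure of the paths that leave $\overline{\Omega_{h_1}}$ before time $T/\eps^2$. We claim that
\begin{equation}\label{e:crossing}
  \limsup_{\eps\to0}\beta_\eps(T)\le CT^2\,.
\end{equation}
Take $\cO=\Omega_{h_1}$ and $Y_\eps=1$, and pass to a subsequence that realizes the upper limit and along which $u^\eps\to u$. Choose smooth functions $\chi_1,\chi_2,\chi_3\ge0$ with disjoint supports in $(h_0,h_1)$, in increasing order, such that $\int\chi_i/\Sigma\,dh=1$. Put $\Psi_i=\int\one_{\Omega_h}\chi_i/\Sigma\,dh$. By~\eqref{e:flux}, for every $t$,
\begin{equation}\label{e:steps}
  \lim_{\eps\to0}\int\Psi_i\,(u^\eps_t-u^\eps_0)\,dz=-\frac12\int_0^t\!\int\chi_i'\,u_s\,dh\,ds\,.
\end{equation}
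The right side is $O(t)$. The function $\Psi_3-\Psi_1$ is nonnegative, vanishes on $\Omega_{h_0}$, and equals one on the support of $\chi_2$. Hence the integral of $u_s$ over this support is $O(s)$. Using~\eqref{e:steps} again with $i=2$, we get $\lim\int\Psi_2(u^\eps_0-u^\eps_T)\,dz\le CT^2$. This integral is at least $\beta_\eps(T)$, which proves~\eqref{e:crossing}. The same argument, with $\cO=\R^2\setminus\overline{\Omega_{h_0}}$, bounds crossings in the other direction.

Equip $\Gamma$ with the path metric $|dh|$, and fix $T,\eta,h_*$. A path that starts in $\{H\le h_*\}$ and moves a distance $\eta$ must cross one of finitely many intervals $[h_0,h_1]$. Since the flow preserves area and the noise is stationary, the joint law of $X_t$ and the noise shifted by $t$ is at most a constant times $dz\otimes\P$.

Divide $[0,T]$ into intervals of length $\delta$. By~\eqref{e:fdd} and~\eqref{e:crossing}, the probability that $\Pi(X^\eps)$ moves a distance $\eta$ from its initial position during one of them has upper limit at most
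\[
  \P\Big(\sup_{t\le T}H(\X_t)\ge h_*\Big)+C(\eta,h_*)\,T\delta\,.
\]
Letting $\delta\to0$ and then $h_*\to\infty$ proves tightness.

Together with~\eqref{e:fdd}, tightness gives $\E[Y_\eps\Psi(\Pi X^\eps)]-\E Y_\eps\,\E\Psi(\X)\to0$ for every choice of $Y_\eps$. Taking $Y_\eps=1$ proves convergence in distribution. Taking for $Y_\eps$ the indicator of $\{\E[\Psi(\Pi X^\eps)|w]>\E\Psi(\X)\}$, and then of its complement, proves~\eqref{e:quenched}.\qed

\section{Proof of Proposition~\ref{p:flux}}\label{s:proofFlux}

The estimate~\eqref{e:energy} is our only a priori bound. We first use it to control the oscillation of $r$, on unit time intervals and on long ones. We then cut time into intervals on which the effect of $w$ is perturbative, and add up the fluxes.

\subsection{A duality estimate}
Let $Q\subset[0,\infty)$ be a time interval of length $\tau\ge1$, and let $t_0\in Q$. Let $\Phi_t$ be the flow of $L+\eps w\partial_y$ with $\Phi_{t_0}=\mathrm{id}$. Let $B$ be an open set with $\Phi_t(B)\subset\cO$ for $t\in Q$, and let $\zeta$ be coordinates on $B$ in which $dz$ is a constant multiple of $d\zeta$.

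For a constant $\beta>0$, write the pull-back of $\partial_y$ by $\Phi_t$ as $\beta\,\be(t,\zeta)\cdot\nabla_\zeta$. The field $\be$ is divergence free. Since $[L+\eps w\partial_y,\partial_y]=-\partial_x$,
\begin{equation}\label{e:commutator}
  \beta\,\partial_t\be\cdot\nabla_\zeta\ \text{ is the pull-back of }-\partial_x\,.
\end{equation}
Let $\chi\ge0$ be a fixed smooth bump function on $(0,1)$, rescaled to $Q$. Denote by $|\bF|_i$ the sum of the moduli of the derivatives of $\bF$ of order at most $i$.

\begin{lemma}\label{l:dual}
Suppose that $|\be|_2+|\partial_t\be|\le C_1$ on $Q\times B$, and that $\mathsf G=\tau^{-1}\int_Q\chi\,\be\otimes\be\,dt\ge1/C_1$ on $B$. Then every vector field $\bF\in C_c^2(B)$ satisfies
\[
  \Big|\int r_{t_0}\Div\bF\,d\zeta\Big|\le\frac C{\eps\beta\tau}\int_Q\!\int\mathsf d_t\circ\Phi_t\,\big(|\bF|+\eps\beta|\bF|_1+\eps^2\beta^2\tau|\bF|_2\big)\,d\zeta\,dt\,,
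\]
where $C$ depends only on $C_1$ and $\kappa$.
\end{lemma}

\begin{proof}
Compose $r,j,k$ with $\Phi_t$, so that $\cD$ becomes $\partial_t$. Set $\eta=\tau^{-1}\chi\,\be\cdot\mathsf G^{-1}\bF$. Then $\int_Q\eta\,\be\,dt=\bF$, and so $\Div\bF=\int_Q\be\cdot\nabla\eta\,dt$. Equation~\eqref{e:j} with test function $\eta$ gives
\[
  \int_Q\!\int r\,\be\cdot\nabla\eta\,d\zeta\,dt=\frac1{\eps\kappa\beta}\int_Q\!\int j\,(\eta-\partial_t\eta)\,d\zeta\,dt-\int_Q\!\int k\,\be\cdot\nabla\eta\,d\zeta\,dt\,.
\]
This is bounded by the first two terms in the lemma. It remains to replace $r_t$ by $r_{t_0}$ on the left. For each $t$, apply~\eqref{e:r} between $t_0$ and $t$ to the time independent function $\be(t)\cdot\nabla\eta(t)$. The error is at most $C\eps\beta\tau^{-1}\int_Q\int|j|\,|\bF|_2\,d\zeta\,dt'$. Integrating over $t$ gives the third term.
\end{proof}

\subsection{Estimates on unit time intervals}
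Apply Lemma~\ref{l:dual} with $\tau=\beta=1$ and $\zeta=z$, in a neighborhood of a compact set $\mathsf K\subset\cO$. If $\eps\int_{t_0}^{t_0+1}|w|$ is smaller than a constant depending on $\mathsf K$, then the flow stays in a compact subset of $\cO$ and is bounded in $C^3$.

For a unit vector $\mathbf n$, the function $\eta=\mathbf n\cdot\be$ solves $\ddot\eta=-f'(x_t)\eta$, with $\eta^2+\dot\eta^2=1$ at time $t_0$. By compactness, $\int\chi\eta^2\,dt$ is bounded below, and so is $\mathsf G$. Thus, outside an event of probability $O(\eps^p)$, every $\bF$ supported in $\mathsf K$ satisfies
\begin{equation}\label{e:micro}
  \Big|\int r_{t_0}\Div\bF\,dz\Big|\le\frac C\eps\Big(\int_{t_0}^{t_0+1}\!\!\int\mathsf d^2\,dz\,dt\Big)^{1/2}\sum_{i=0}^2\eps^i\|\bF\|_{H^i}\,.
\end{equation}
Integrating in time and using~\eqref{e:energy}, we get $|\iint u\Div\bF\,dz\,dt|\le C\|\bF\|_{L^2(dz\,dt)}$ for smooth compactly supported $\bF(t,z)$. This is the assertion about $\nabla u$.

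By~\eqref{e:energy}, the fields $\eps^{-1}j_{t/\eps^2}$ and $\eps^{-1}k_{t/\eps^2}$ are bounded in $L^2(dz\,dt)$. Let $j^*$ be a weak limit point of $\eps^{-1}\E[Y_\eps j_{t/\eps^2}]$. Passing to the limit in~\eqref{e:r}, and in~\eqref{e:j} divided by $\eps$, gives
\begin{equation}\label{e:limitEq}
  Lu=0\,,\qquad(1+L)j^*=-\kappa\,\partial_yu\qquad\text{in }\cO\,.
\end{equation}
In particular $u$ is constant on orbits. It remains to prove~\eqref{e:flux}.

Fix $T$, and a compact interval $\sJ$ of actions in an open edge, on which $\omega'\ne0$. By (A1), such intervals cover almost all orbits. We treat the case where the closed interiors of the orbits in $\sJ$ lie in $\cO$. The other case is identical, with $\phi_\tau$ below replaced by $\phi_\tau-1$.

Let $\phi$ be smooth and decreasing, with $\phi(q)=1$ for $q\le-1$ and $\phi(q)+\phi(-q)=1$. For $I_0\in\sJ$, let $\phi_\tau=\phi(\tau(I-I_0))$ near the orbit $I_0$, extended by one inside and by zero outside. Fix $\sigma\in(0,1)$, and set
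\[
  \tau_0=(\sigma/\eps)^{2/3}\,,
\]
\[
  \cV(t,I_0)=\int r_{t/\eps^2}\,\partial_I^2\phi_{\tau_0}\,dz\,,\qquad
  \cJ(t,I_0)=\frac1\eps\int j_{t/\eps^2}\,\partial_y\phi_{\tau_0}\,dz\,.
\]
From now on, constants may depend on $T$ and $\sJ$, but not on $\eps$, $\sigma$ or $I_0$.

\begin{lemma}\label{l:VJ}
The fields $\cV$ and $\cJ$ are bounded in $L^2(dt\,dI_0\,d\P)$ on $[0,T]\times\sJ$. Moreover, weakly in $L^2([0,T]\times\sJ)$,
\[
  \E[Y_\eps\cV]\to2\pi\,\partial_Iu\,,\qquad\kappa\,\E[Y_\eps\cJ]\to\pi D_g\,\partial_Iu\,.
\]
\end{lemma}

\begin{proof}
The bound on $\cJ$ follows from~\eqref{e:energy} and Young's inequality. For $\varphi\in L^2(\sJ)$ we have $\int\varphi\cV\,dI_0=\int r\Div\bF\,dz$, where $\bF=(\int\varphi\,\partial_I\phi_{\tau_0}\,dI_0)\,\partial_I$. Since $\|\bF\|_{H^i}\le C\tau_0^i\|\varphi\|_{L^2}$ and $\eps\tau_0\le1$, the bound on $\cV$ follows from~\eqref{e:micro} and~\eqref{e:energy}. On the exceptional event we use $|\cV|\le C\tau_0$, and note that $\tau_0^2\eps^p\to0$.

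For smooth compactly supported $\varphi$ we have $\bF\to-\varphi\,\partial_I$ in $C^1$, which identifies the first limit. In the same way, any limit point of $\E[Y_\eps\cJ]$ has the form $-\int aj^*\,d\theta$. By~\eqref{e:limitEq}, the Fourier coefficients of $j^*$ are $-\kappa a_n\partial_Iu/(1+in\omega)$. This identifies the second limit.
\end{proof}

\subsection{Estimates on long time intervals}
Write $\omega_0=\omega(I_0)$ and $\nu=\omega'(I_0)$. For an interval $Q$ of length $\tau$ and a time $t_0\in Q$, use the variables
\[
  q=\tau(I-I_0)\,,\qquad\vartheta=\theta-\omega_0(t-t_0)\,,\qquad s=(t-t_0)/\tau\,.
\]
In these variables the unperturbed flow is close to the shear $\Phi^0_s(q,\vartheta)=(q,\vartheta+\nu qs)$. We measure the size of the noise on an interval $Q'$ by
\[
  N(\tau,Q')=\eps\tau\operatorname{osc}(Q')+\eps\int_{Q'}|w|\,dt\,.
\]
Define $Z_n(s)=\eps\tau\int_0^{\tau s}w(t_0+t)e^{in\omega_0t}\,dt$, and
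\begin{equation}\label{e:q12}
\begin{split}
  q^{(1)}_s&=\sum_{n\ne0}a_n(I_0)\int_0^se^{in(\vartheta+\nu qs')}\,dZ_n(s')\,,\\
  q^{(2)}&=\sum_{n\ne0}in\nu\,a_n(I_0)\int_0^1e^{in(\vartheta+\nu qs)}\Big(\int_0^sq^{(1)}_{s'}\,ds'\Big)dZ_n(s)\,,\\
  \cT&=\phi'(q)\big(q^{(1)}_1+q^{(2)}\big)+\tfrac12\phi''(q)\big(q^{(1)}_1\big)^2\,.
\end{split}
\end{equation}

\begin{lemma}\label{l:flow}
There is $c_0\in(0,1)$ such that the following holds if $N=N(\tau,Q)\le c_0$ and $\tau\ge1/c_0$. On $\{|q|\le4\}$, and for all times in $Q$,
\[
  \|\Phi_s-\Phi^0_s\|_{C^3}\le C(N+\tau^{-1})\le\tfrac12\,.
\]
If $t_0$ is the left endpoint of $Q$, then on the same set
\[
  \|\phi\circ\Phi_1-\phi-\cT\|_{C^2}\le C\Big(N^3+\eps\int_Q|w|\,dt+\tau^{-1}\Big)\,,
\]
where $\phi$ is regarded as a function of $(q,\vartheta)$.
\end{lemma}

The proof is in Appendix~\ref{a:flow}. We now obtain a Poincar\'e inequality, in terms of the local dissipation
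\[
  G_Q^2=\frac1{\eps^2}\int_Q\int_{|I-I_0|\le5/\tau}\mathsf d^2\,dz\,dt\,.
\]

\begin{lemma}\label{l:poincare}
After decreasing $c_0$, suppose that $N(\tau,Q)\le c_0$ and $1/c_0\le\tau\le\eps^{-2/3}$. If $t_0\in Q$, and $\psi(q,\vartheta)$ has mean zero and is supported in $\{|q|\le3\}$, then
\[
  \Big|\int\psi\,r_{t_0}\,dz\Big|\le C\tau^{-2}\,G_Q\,\|\psi\|_{C^2}\,.
\]
\end{lemma}

\begin{proof}
Use Lemma~\ref{l:dual} with $\zeta=(q,\vartheta)$, $B=\{|q|<4\}$ and $\beta=\tau$. Then $\be=(D\Phi_s)^{-1}(a,b/\tau)$, with $a,b$ evaluated along the flow. The bounds on $\be$ and $\partial_t\be$ follow from Lemma~\ref{l:flow} and~\eqref{e:commutator}. Moreover,
\[
  \be=a(I_0,\vartheta+\nu qs+\omega_0\tau s)\,(1,-\nu s)+O(c_0)\,.
\]
Averaging over the fast phase gives
\[
  \mathsf G=\sum_n|a_n(I_0)|^2\int\chi\,(1,-\nu s)\otimes(1,-\nu s)\,ds+O(c_0)\,.
\]
Since $\nu\ne0$, this is uniformly positive definite when $c_0$ is small.

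Let $\bar\psi(q)$ be the average of $\psi$ in $\vartheta$. The field $\bF=(\int_{-4}^q\bar\psi,\ \partial_\vartheta^{-1}(\psi-\bar\psi))$ is supported in $\{|q|\le3\}$, has divergence $\psi$, and satisfies $\|\bF\|_{C^2}\le C\|\psi\|_{C^2}$. The result follows from Cauchy--Schwarz, because $dz=\tau^{-1}d\zeta$ and $\eps^2\tau^3\le1$.
\end{proof}

\subsection{The stopping time decomposition}\label{s:CZ}
Let $\tau_\ell=2^{-\ell}\tau_0$ for $0\le\ell\le\ell_*$, where $\ell_*$ is defined by $\eps^{-1/5}\le\tau_{\ell_*}<2\eps^{-1/5}$. Choose $\delta>0$ with $(\frac32-\delta)p>6$. This is possible precisely because $p>4$. For $K\ge1$ let
\[
  E=\Big\{I_0\in\sJ:\ \sum_{\ell\le\ell_*}2^{-\delta\ell}m(\tau_\ell,\omega_0)+\sum_{n\ne0}|n|^{-3}S_w(n\omega_0)\le K\Big\}\,.
\]
The set $E$ depends on $\eps$ and $\sigma$, but $|\sJ\setminus E|\le C/K$ by Lemma~\ref{l:max}. On $E$ we have $D_w\le CK$. We call a random function $\Xi$ of $I_0$ \emph{negligible} if
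\[
  \limsup_{\eps\to0}\int_E\E|\Xi|\,dI_0\le C_K\,\sigma^{p/2-2}\,.
\]
Let $\Delta(I_0)$ be the integral of $r_{T/\eps^2}-r_0$ over the interior of the orbit $I_0$. We will prove that
\begin{equation}\label{e:goal}
  \Delta-\int_0^T\Big(\frac12D_w\cV+\kappa\cJ\Big)dt\quad\text{is negligible.}
\end{equation}

\smallskip\noindent\emph{Step 1: Good intervals.}
Fix a shift $t_*\in[0,\tau_0)$. All estimates below are uniform in $t_*$. The intervals of generation $0$ are those of the form $t_*+[i\tau_0,(i+1)\tau_0]$, $i\ge1$, that lie in $[0,T/\eps^2]$. Bisecting them $\ell$ times gives the intervals of generation $\ell$. Let $3Q$ be the concentric triple of $Q$, and put $N_Q=N(|Q|,3Q)$. Call $Q$ \emph{good} if $N_Q\le c_0$, and \emph{bad} otherwise.

For $I_0\in E$ and $Q$ of generation $\ell$,
\begin{equation}\label{e:NQ}
  \|N_Q\|_p\le\eps\tau_\ell^{3/2}m(\tau_\ell,\omega_0)+C\eps\tau_\ell\le C_K\,\sigma\,2^{-(3/2-\delta)\ell}\,.
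\end{equation}
For each generation, \eqref{e:energy} gives
\begin{equation}\label{e:Gsum}
  \int_\sJ\sum_Q\eps^2\tau_\ell\,G_Q^2\,dI_0\le C\,.
\end{equation}
Hence, for any random variables $\Xi_Q\ge0$ indexed by one generation,
\begin{equation}\label{e:CS}
  \int_E\E\sum_Q\eps^2\tau_\ell\,G_Q\,\Xi_Q\,dI_0\le C\max_Q\Big(\int_E\E\,\Xi_Q^2\,dI_0\Big)^{1/2}\,.
\end{equation}

Let $\mathcal A$ be the event that all intervals of generation $\ell_*$ are good. For these intervals the trivial bound is $\|N_Q\|_p\le C\eps\tau_{\ell_*}^2\le C\eps^{3/5}$, so $\P(\mathcal A^c)\le C\eps^{2/5}$. On $\mathcal A$, the maximal good intervals partition the union of the intervals of generation $0$.

The lengths of two adjacent maximal good intervals differ by a factor of at most two. Indeed, if $Q,Q'$ are adjacent and $|Q'|\le|Q|/4$, then the triple of the parent of $Q'$ lies in $3Q$. So if $Q$ is good, that parent is good as well.

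\smallskip\noindent\emph{Step 2: The flux during one good interval.}
For a good interval $Q=[t_0,t_1]$ of length $\tau$, set
\[
  \Delta_Q=\int\phi_\tau\,(r_{t_1}-r_{t_0})\,dz\,.
\]
Let $\Psi$ solve $\cD\Psi=0$ with $\Psi_{t_1}=\phi_\tau$, and put $\psi_Q=\Psi_{t_0}-\phi_\tau$. By~\eqref{e:r},
\begin{equation}\label{e:split}
  \Delta_Q=\int\psi_Q\,r_{t_0}\,dz+\eps\kappa\int_Q\!\int j\,\partial_y\Psi\,dz\,dt\,.
\end{equation}
By Lemma~\ref{l:flow}, the flow changes $q$ by at most $\frac12$ on the curves $q=\pm2$. Since it is an isotopy of the plane, $\Psi_t-\phi_\tau$ is supported in $\{|q|\le2\}$. The same lemma, applied from time $t$, gives
\begin{equation}\label{e:Psi}
  \|\Psi_t-\phi_\tau\|_{C^2(q,\vartheta)}\le C(N_Q+\tau^{-1})\,.
\end{equation}
Because the flow preserves area, $\psi_Q$ has mean zero. So Lemma~\ref{l:poincare} bounds the first term in~\eqref{e:split} by $C\tau^{-2}G_Q$.

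For the second term, we have $|\partial_y\Psi|\le C\tau$ and $\int_Q\int_{|q|\le2}|j|\,dz\,dt\le C\eps G_Q$. So it is at most $C\eps^2\tau G_Q$. Since $\eps^2\tau_\ell^3=\sigma^28^{-\ell}$, we conclude that
\begin{equation}\label{e:DeltaQ}
  |\Delta_Q|\le C\tau_\ell^{-2}G_Q=C\sigma^{-2}8^\ell\,\eps^2\tau_\ell\,G_Q
\end{equation}
for every good interval of generation $\ell$.

\smallskip\noindent\emph{Step 3: Short intervals are negligible.}
On $\mathcal A$, telescoping writes $\Delta$ as the sum of $\Delta_Q$ over the maximal good intervals, plus two kinds of corrections.

The first kind comes from the two ends of $[0,T/\eps^2]$. Replacing the indicator function of the interior of the orbit by $\phi_\tau$ costs $O(\tau^{-1})=O(\eps^{1/5})$. The time that is not covered has length at most $3\tau_0$. Since $L\phi_\tau=0$, $\int|\partial_y\phi_\tau|\,dz\le C$, and $r,j$ are bounded, \eqref{e:r} shows that its contribution is at most $C\eps\int(1+|w|)\,dt$ over that time. This has mean $O(\eps\tau_0)$, which tends to zero.

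The second kind is a term $\pm\int(\phi_\tau-\phi_{2\tau})r_t\,dz$ at each time $t$ where an interval $Q$ of length $\tau$ meets one of length $2\tau$. The function $\phi(q)-\phi(2q)$ is odd. By Lemma~\ref{l:poincare}, this term also obeys the bound~\eqref{e:DeltaQ} for the shorter interval $Q$, and we charge it to $Q$.

A maximal good interval of generation $\ell\ge1$ has a bad parent. Apply~\eqref{e:CS} to the indicator of this event, and use~\eqref{e:NQ} and Markov's inequality. The total contribution of all such intervals, in $L^1(E\times\P)$, is at most
\[
  C_K\sum_{\ell\ge1}\sigma^{-2}8^\ell\big(\sigma2^{-(3/2-\delta)\ell}\big)^{p/2}\le C_K\,\sigma^{p/2-2}\,,
\]
by the choice of $\delta$.

The event $\mathcal A^c$ contributes $o(1)$. This follows from $|\Delta|\le2C_0$, and from~\eqref{e:DeltaQ} and~\eqref{e:CS} with $\Xi_Q=\one_{\mathcal A^c}$. Thus, up to a negligible error, $\Delta$ is the sum of $\Delta_Q$ over the good intervals of generation $0$. From now on, $Q=[t_0,t_1]$ is of generation $0$ and $\tau=\tau_0$.

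\smallskip\noindent\emph{Step 4: The flux due to $g$.}
Take the second term in~\eqref{e:split} if $Q$ is good, and zero otherwise. By~\eqref{e:Psi}, and since $N_Q>c_0$ for bad $Q$, this differs from $\eps\kappa\int_Q\int j\,\partial_y\phi_\tau\,dz\,dt$ by at most
\[
  C\eps^2\tau\,G_Q\,(N_Q+\tau^{-1})\,.
\]
By~\eqref{e:NQ} and~\eqref{e:CS}, these errors add up to at most $C_K\sigma+o(1)$, which is negligible since $p\le6$. The main terms add up to $\kappa\int_0^T\cJ\,dt$, apart from a time interval of length $O(\eps^2\tau)$. By Lemma~\ref{l:VJ}, that interval contributes $o(1)$.

\smallskip\noindent\emph{Step 5: The flux due to $w$.}
Set $\psi_Q=0$ for bad $Q$, and let $\bar\psi_Q=\E[\psi_Q|\F_{t_0}]$. The next lemma is proved in Appendix~\ref{a:flow}.

\begin{lemma}\label{l:mean}
We have
\[
  \limsup_{\eps\to0}\int_E\E\big\|\bar\psi_Q-\tfrac12\sigma^2D_w\phi''\big\|_{C^2}^2\,dI_0\le C_K\,\sigma^p\,.
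\]
By stationarity, the integral does not depend on $Q$.
\end{lemma}

To use this, we need a Poincar\'e inequality that involves only the past. Let $Q^-=[t_0-\tau,t_0]$, and let $\mathcal B(t_0)$ be the event $\{N(\tau,Q^-)\le c_0\}$. It belongs to $\F_{t_0}$, and it contains the event that $Q$ is good. Define the $\F_{t_0}$-measurable linear functional
\[
  \mathcal R_Q(\psi)=\one_{\mathcal B(t_0)}\int\psi\,r_{t_0}\,dz\,.
\]
By Lemma~\ref{l:poincare} on $Q^-$, every $\psi$ of mean zero supported in $\{|q|\le3\}$ satisfies
\begin{equation}\label{e:RQ}
  |\mathcal R_Q(\psi)|\le C\sigma^{-2}\eps^2\tau\,G_{Q^-}\|\psi\|_{C^2}\,.
\end{equation}
The bounds~\eqref{e:Gsum} and~\eqref{e:CS} also hold with $G_{Q^-}$ in place of $G_Q$. The first terms in~\eqref{e:split} add up to $\sum_Q\mathcal R_Q(\psi_Q)$.

Each variable $\mathcal R_Q(\psi_Q-\bar\psi_Q)$ is $\F_{t_0+2\tau}$-measurable and has mean zero given $\F_{t_0}$. So these variables are orthogonal along the even intervals, and along the odd ones. By~\eqref{e:Psi}, \eqref{e:RQ} and~\eqref{e:Gsum},
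\[
  \int_\sJ\E\Big|\sum_Q\mathcal R_Q(\psi_Q-\bar\psi_Q)\Big|^2dI_0\le C\sigma^{-4}\eps^2\tau\longrightarrow0\,.
\]
Next, by~\eqref{e:RQ}, \eqref{e:CS} and Lemma~\ref{l:mean}, replacing $\bar\psi_Q$ with $\frac12\sigma^2D_w\phi''$ produces a negligible error. What remains is
\[
  \sum_Q\mathcal R_Q\big(\tfrac12\sigma^2D_w\phi''\big)=\frac12D_w\sum_Q\eps^2\tau\,\one_{\mathcal B(t_0)}\,\cV(\eps^2t_0,I_0)\,.
\]
Now average over the shift $t_*$. The last sum becomes the integral of $\one_{\mathcal B(t/\eps^2)}\cV(t,I_0)$ over $[\eps^2\tau,T-\eps^2\tau]$. On $E$ we have $\P(\mathcal B^c)\le C_K\sigma^p$. By Lemma~\ref{l:VJ} and Cauchy--Schwarz, removing the indicator and extending the integral to $[0,T]$ is a negligible change. This proves~\eqref{e:goal}.

\subsection{Conclusion}
Let $\varphi$ be a bounded function on $\sJ$, supported in a set where $D_w$ is bounded. Multiply the expression in~\eqref{e:goal} by $Y_\eps\varphi$, take expectations, and integrate over $\sJ$. By Lemma~\ref{l:VJ}, the set $\sJ\setminus E$ contributes at most $C_\varphi K^{-1/2}$. Using the limits in that lemma, we obtain
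\[
  \limsup_{\eps\to0}\Big|\int_\sJ\varphi\,\Big(\E[Y_\eps\Delta]-\pi(D_w+D_g)\int_0^T\partial_Iu\,dt\Big)dI_0\Big|\le C_\varphi\big(K^{-1/2}+C_K\sigma^{p/2-2}\big)\,.
\]
The left side depends on neither $\sigma$ nor $K$. Letting $\sigma\to0$ and then $K\to\infty$ shows that it is zero.

The functions $\E[Y_\eps\Delta]$ are uniformly bounded and uniformly Lipschitz in the action, and we have identified all their limit points. They therefore converge. By~\eqref{e:SigmaD}, the limit is given by~\eqref{e:flux}.\qed

\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

\subsection{Properties of the chirps}
We call the intervals $[t_i,t_{i+1})$ blocks. The values of $w$ in different blocks are uncorrelated, because the phases are uniform. Within a block, averaging over $\xi_i$ produces a factor $e^{-t^2/2}$. This gives the first bound in~\eqref{e:chirpBounds}.

The process is regenerative, and its cycle length has a density and a finite mean. For any initial delay, the law of $w(t+\cdot)$ on $[0,\infty)$ therefore converges in total variation to the stationary law~\cite[Ch.~VI]{Asm}. So $w$ is strongly mixing, and its remote past is trivial.

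For the fourth moment, write $\int_0^Tw(t)e^{i\xi t}\,dt=\sum_i\zeta_i$. Here $\zeta_i$ is the contribution of block $i$, whose overlap with $[0,T]$ has length $l_i$. Given the renewal times, the $\zeta_i$ are independent and symmetric. Plancherel's identity in $\xi_i$ bounds their conditional second moments by $Cl_i$. Van der Corput's lemma gives $|\zeta_i|^2\le C\min(T^2,T_i)$. Hence
\[
  \E\Big|\sum_i\zeta_i\Big|^4\le CT^2+C\,\E\sum_il_i\min(T^2,T_i)=CT^2+CT\,\E\min(T^2,T^*)\,,
\]
where $T^*$ is the length of the block containing $0$. Since $\P(T^*>t)\le Ct^{-1/2}$, the right side is at most $CT^2$. This proves~\eqref{e:chirpBounds}.

\subsection{Capture by one chirp}
We use the pendulum approximation near a resonance, together with a Lyapunov function. (See~\cite{Sul} for related stability results.)

By (A1), there are compact action intervals $\sJ'$ and $\sJ$, with $\sJ'$ in the interior of $\sJ$, such that $\omega'\ne0$ on $\sJ$, and $X_0$ lies over the interior of $\sJ'$ with positive probability. The function $a$ is odd in $\theta$ and positive on $(0,\pi)$. So $a=\sum_{n\ge1}\alpha_n(I)\sin n\theta$ with $\alpha_1>0$.

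Consider a block, with its start as the origin of time. Let its length be $T\in[K/\eps,2K/\eps]$, where $K$ is a large constant, and let its frequency $\xi$ be close to $\omega(\sJ')$. Write $w=\cos\Theta$ on this block. For $t\le c/\eps$, with $c$ small, define $I_*(t)\in\sJ$ by $\omega(I_*)=\xi+t/T$. Then $\dot I_*=\eps\lambda$, where $|\lambda|\asymp1/K$ and $\dot\lambda=O(\eps)$.

Put $J=(I-I_*)/\sqrt\eps$ and $\psi=\theta-\Theta$. Let $\psi_0=\pi$ if $\omega'>0$, and $\psi_0=0$ if $\omega'<0$. In the box $\{|J|\le1,\ |\psi-\psi_0|\le1\}$, with all coefficients evaluated at $I_*$,
\begin{align*}
  \dot J&=\sqrt\eps\,\big[(\cos(\theta-\psi)+\kappa g)\,a-\lambda\big]+O(\eps(1+|g|))\,,\\
  \dot\psi&=\sqrt\eps\,\omega'J+O(\eps(1+|g|))\,.
\end{align*}
Define
\[
  \mathsf E=\tfrac12|\omega'|J^2+\tfrac12\alpha_1\big(1-\cos(\psi-\psi_0)\big)+\operatorname{sgn}(\omega')\,\lambda\,(\psi-\psi_0)\,.
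\]
We can choose $c_1>0$, then $K$ large, and then $c_2>0$, with the following properties. We have $\mathsf E\ge7c_1$ on the boundary of the box, $\mathsf E\ge-c_1$ inside it, and $\mathsf E\le c_1$ when $|J|,|\psi-\psi_0|\le c_2$. Differentiating,
\[
  \dot{\mathsf E}=\sqrt\eps\,|\omega'|J\,\big[\cos(\theta-\psi)\,a-\tfrac12\alpha_1\sin\psi+\kappa ga\big]+O(\eps(1+|g|))\,.
\]
The average of $\cos(\theta-\psi)a$ in $\theta$ is $\frac12\alpha_1\sin\psi$. So there are smooth periodic solutions $\chi_1(I_*,\theta,\psi)$ and $\chi_2(I_*,\theta)$ of
\[
  \omega\partial_\theta\chi_1=\tfrac12\alpha_1\sin\psi-\cos(\theta-\psi)\,a\,,\qquad(\omega\partial_\theta-1)\chi_2=-\kappa a\,.
\]
By It\^o's formula, $\mathsf E+\sqrt\eps\,|\omega'|J(\chi_1+g\chi_2)$ has drift $O(\eps(1+g^2))$ in the box.

Suppose that initially $|J|,|\psi-\psi_0|\le c_2$ and $|g|\le\eps^{-1/4}$. Stop at the exit from the box or at time $c/\eps$, whichever comes first. Optional stopping gives
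\[
  8c_1\P(\text{exit})-c_1\le c_1+Cc+o(1)\,.
\]
For small $c$, the exit probability is therefore at most $\frac12$. If there is no exit, $I$ follows $I_*$ to within $\sqrt\eps$. The energy then changes by at least a constant $c_3>0$ during the first $c/\eps$ units of time of the block. We call such a change a \emph{jump}.

\subsection{Counting the jumps}
Number the blocks that start after time zero by $i=1,2,\dots$. The triple $(T_i,\xi_i,\varphi_i)$ is independent of everything that happened before $t_i$. Suppose that $I(t_i)\in\sJ'$ and $|g(t_i)|\le\eps^{-1/4}$. Then $T_i$ lies in the required range with probability of order $\eps^{3/2}$. Independently, $(\xi_i,\varphi_i)$ gives the required initial condition with probability of order $\eps^{1/2}$. So block $i$ contains a jump with conditional probability at least $c_4\eps^2$.

Assume that $H(X^\eps)$ is tight along a sequence $\eps\to0$. Then there are $t,c_5>0$ such that, with probability at least $c_5$, the process $X^\eps$ stays over $\sJ'$ during $[0,t]$.

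Let $n=\lfloor t\eps^{-2}/4\rfloor$. The mean gap is $3$, so with probability tending to one the first $n$ blocks end before time $t/\eps^2$. With probability tending to one, we also have $|g|\le\eps^{-1/4}$ up to that time. A jump takes rescaled time $c\eps$. By tightness, the probability $\beta_\eps$ of a jump in one of the first $n$ blocks thus tends to zero. On the other hand, summing over the index of the first jump gives
\[
  \beta_\eps\ge n\,c_4\eps^2\,\big(c_5-\beta_\eps-o(1)\big)\,.
\]
The right side tends to $c_4c_5t/4>0$, which is a contradiction.\qed

\appendix
\section{Proofs of Lemmas~\ref{l:max} and~\ref{l:cond}}\label{a:noise}

\begin{proof}[Proof of Lemma~\ref{l:max}]
Dyadic chaining and stationarity give
\[
  \frac1{\sqrt T}\Big\|\sup_{t\le T}\Big|\int_0^tw(t')e^{i\xi t'}dt'\Big|\Big\|_p\le\sum_{l\ge0}2^{l/p-l/2}\,\|\hat w_{2^{-l}T}(\xi)\|_p\,.
\]
By (M$_p$), the integral of the right side against $d\xi/(1+\xi^2)$ is bounded uniformly in $T$. For any function $\Xi\ge0$ and $n\ne0$,
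\[
  \int_{\omega_-}^{\omega_+}\Xi(n\omega_0)\,d\omega_0\le C|n|\int_\R\Xi(\xi)\,\frac{d\xi}{1+\xi^2}\,.
\]
Multiplying by $|n|^{-3}$ and summing over $n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cond}]
The function $\|\hat w^s_T(\xi)\|_2^2$ is the Fej\'er integral of a singular measure, so it tends to zero almost everywhere. For $w^r$ we adapt the martingale approximation of~\cite{PW}. Since we only need convergence in measure, Plancherel's identity suffices.

Let $\mathsf U_l$ be the time shift on square integrable functions of $w^r$, and let $\mathsf P_l=\E[\cdot|\F_l]-\E[\cdot|\F_{l-1}]$. Put $c(t)=\mathsf P_0w^r(t)$. Since the remote past is trivial, we have the orthogonal decomposition
\[
  w^r(t)=\sum_{l\in\mathbb Z}\mathsf U_l\,c(t-l)\,,\qquad\text{and hence}\qquad\int_\R\|c(t)\|_2^2\,dt=\E w^r(0)^2\,.
\]
Let $\hat c(\xi)=\int c(t)e^{i\xi t}dt$, defined in the $L^2$ sense, and consider the martingale
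\[
  M_T(\xi)=\sum_{1\le l\le T}e^{i\xi l}\,\mathsf U_l\,\hat c(\xi)\,.
\]
By orthogonality and Plancherel's identity,
\[
  \int\Big\|\int_0^Tw^re^{i\xi t}dt-M_T(\xi)\Big\|_2^2d\xi=2\pi\int\|c(t)\|_2^2\sum_l\big|\one_{0\le t+l\le T}-\one_{1\le l\le T}\big|\,dt\,.
\]
The sum is at most $2\min(|t|,T)+4$. By dominated convergence, the right side is $o(T)$.

In particular, $\|\hat w^r_T\|_2^2\to\|\hat c\|_2^2$ in $L^1(d\xi)$. So the spectral measure of $w^r$ has the density $\|\hat c(\xi)\|_2^2$, which must equal $S_w(\xi)$. It also follows that
\[
  \|W_n(s)-\tau^{-1/2}M_{\tau s}(n\omega_0)\|_2\to0\quad\text{locally in measure.}
\]
It is thus enough to prove the lemma for the martingales. Their conditional means vanish, and
\[
  \E[M_{\tau s}(\xi)M_{\tau s'}(\xi')|\F_0]=\sum_{1\le l\le\tau\min(s,s')}e^{i(\xi+\xi')l}\,\E\big[\mathsf U_l(\hat c(\xi)\hat c(\xi'))\,\big|\,\F_0\big]\,.
\]
By reverse martingale convergence and the triviality of the remote past, the last conditional expectation tends to $\E[\hat c(\xi)\hat c(\xi')]$ in $L^1$ as $l\to\infty$.

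Take $\xi=n\omega_0$ and $\xi'=n'\omega_0$, with $\omega_0/\pi$ irrational, and divide by $\tau$. If $n+n'\ne0$, the limit is zero. If $n+n'=0$, it is $S_w(n\omega_0)\min(s,s')$, because $\hat c(-\xi)=\overline{\hat c(\xi)}$.
\end{proof}

\section{Proofs of Lemmas~\ref{l:flow} and~\ref{l:mean}}\label{a:flow}

\begin{proof}[Proof of Lemma~\ref{l:flow}]
Write $A=\eps\int_Q|w|\,dt$ and $\varpi(q)=\tau(\omega(I_0+q/\tau)-\omega_0)$. On bounded sets, $\varpi(q)=\nu q+O(\tau^{-1})$ together with its derivatives. The equations of the flow are
\[
  dq=\eps\tau w\,a\,dt\,,\qquad d\vartheta=\varpi(q)\,ds+\eps w\,b\,dt\,.
\]
Let $\mathcal Z(s,I,\vartheta)=\sum_na_n(I)e^{in\vartheta}Z_n(s)$. Each derivative of $\mathcal Z$ in $(I,\vartheta)$ is $O(N)$, and $\partial_s\mathcal Z\,ds=\eps\tau w\,a\,dt$. We treat $I$ as a separate unknown, and set $\hat q=q-\mathcal Z(s,I,\vartheta)$. Then
\begin{equation}\label{e:system}
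\begin{gathered}
  dI=\eps w\,a\,dt\,,\qquad d\vartheta=\varpi(\hat q+\mathcal Z)\,ds+\eps w\,b\,dt\,,\\
  d\hat q=-\partial_I\mathcal Z\,dI-\partial_\vartheta\mathcal Z\,d\vartheta\,.
\end{gathered}
\end{equation}
As long as $|\hat q|\le5$, the variables $I$ and $\vartheta$ have bounded total variation, so $\hat q$ changes by $O(N)$. For small $c_0$, solutions starting in $\{|q|\le4\}$ therefore stay in this region, with $I-I_0=O(\tau^{-1})$.

Compare~\eqref{e:system} with the model system
\[
  dI=0\,,\qquad d\vartheta=\nu(\hat q+\mathcal Z)\,ds\,,\qquad d\hat q=-\partial_\vartheta\mathcal Z\,d\vartheta\,,
\]
started from $I=I_0$. Both vector fields are bounded in $L^1_sC^4$, and they differ by $O(A+\tau^{-1})$ in this norm. By Gronwall's inequality, the two flows differ by $O(A+\tau^{-1})$ in $C^3$.

The model vector field is a polynomial in $\mathcal Z$, and for $\mathcal Z=0$ its flow is $\Phi^0$. This gives the first estimate. It also shows that the model flow has a Taylor expansion in $\mathcal Z$, with remainder $O(N^3)$ in $C^2$ after the second order.

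In the variables $(q,\vartheta)$, the model system reads
\[
  dq=\sum_na_n(I_0)e^{in\vartheta}\,dZ_n\,,\qquad d\vartheta=\nu q\,ds\,.
\]
So the first and second order terms of $q$ at $s=1$ are $q^{(1)}_1$ and $q^{(2)}$. Composing with $\phi$ gives the second estimate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:mean}]
By stationarity, we may take $t_0=0$. Then $Z_n=\sigma W_n$, with $W_n$ as in Lemma~\ref{l:cond}. Integrating by parts in~\eqref{e:q12} gives
\[
  \cT=\sigma\sum_n\int W_n(s)\,\mathsf k_n(ds)+\sigma^2\sum_{n,n'}\iint W_n(s)W_{n'}(s')\,\mathsf k_{n,n'}(ds\,ds')\,.
\]
Here $\mathsf k_n$ and $\mathsf k_{n,n'}$ are deterministic $C^2$-valued measures. Uniformly in $I_0$, they are dominated by fixed finite measures times coefficients that decay faster than any power of $n$ and $n'$. In particular, $\|\cT\|_{C^2}\le C(N_Q+N_Q^2)$.

Use this bound when $Q$ is bad, and Lemma~\ref{l:flow} when $Q$ is good. Since $2<p/2\le3$, in both cases
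\[
  \|\psi_Q-\cT\|_{C^2}\le C\Big(N_Q^{p/2}+\eps\int_Q|w|\,dt+\tau^{-1}\Big)\,.
\]
By~\eqref{e:NQ}, and since $\eps\tau\to0$, the second moment of the right side is at most $C_K\sigma^p+o(1)$ on $E$. It remains to compute $\E[\cT|\F_0]$.

On $E$ we have $\|W_n(s)\|_p\le K|n|^3$ and $S_w(n\omega_0)\le K|n|^3$. So the random variables in Lemma~\ref{l:cond} are bounded in $L^{p/2}(\P)$ there, with polynomial dependence on $n,n'$. As $p/2>2$ and $\omega'\ne0$, interpolation and bounded convergence show that their norms in $L^2(E\times\P)$ tend to zero.

By dominated convergence, $\E[\cT|\F_0]$ thus agrees, up to $o(1)$ in $L^2(E\times\P;C^2)$, with the mean of $\cT$ when the $W_n$ are complex Brownian motions with
\[
  W_{-n}=\overline{W_n}\,,\qquad\E W_n(s)W_{n'}(s')=\one_{n+n'=0}\,S_w(n\omega_0)\min(s,s')\,.
\]
The integrands in~\eqref{e:q12} are adapted and $C^1$ in $s$. So for Brownian motions, the integrals obtained by integration by parts are It\^o integrals. Hence $q^{(1)}_1$ and $q^{(2)}$ have mean zero, and $\E(q^{(1)}_1)^2=\sigma^2D_w$. The mean of $\cT$ is therefore $\frac12\sigma^2D_w\phi''$.
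\end{proof}

\begin{thebibliography}{99}
\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat and M.~Novack, Variational methods for the kinetic Fokker--Planck equation, \emph{Anal. PDE} 17 (2024).
\bibitem{Asm} S.~Asmussen, \emph{Applied Probability and Queues}, 2nd ed., Springer, 2003.
\bibitem{BvR} F.~Barret and M.~von Renesse, Averaging principle for diffusion processes via Dirichlet forms, \emph{Potential Anal.} 41 (2014).
\bibitem{BF} A.~N.~Borodin and M.~I.~Freidlin, Fast oscillating random perturbations of dynamical systems with conservation laws, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31 (1995).
\bibitem{CE} R.~Cogburn and J.~A.~Ellison, A stochastic theory of adiabatic invariance, \emph{Comm. Math. Phys.} 149 (1992), 97--126.
\bibitem{DK} D.~Dolgopyat and L.~Koralov, Averaging of Hamiltonian flows with an ergodic component, \emph{Ann. Probab.} 36 (2008).
\bibitem{Dup} T.~H.~Dupree, A perturbation theory for strong plasma turbulence, \emph{Phys. Fluids} 9 (1966).
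\bibitem{DM} H.~Dym and H.~P.~McKean, \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem}, Academic Press, 1976.
\bibitem{FF} J.~Fajans and L.~Friedland, Autoresonant (nonstationary) excitation of pendulums, Plutinos, plasmas, and other nonlinear oscillators, \emph{Amer. J. Phys.} 69 (2001).
\bibitem{FWe} M.~Freidlin and M.~Weber, Random perturbations of nonlinear oscillators, \emph{Ann. Probab.} 26 (1998).
\bibitem{FW} M.~I.~Freidlin and A.~D.~Wentzell, Random perturbations of Hamiltonian systems, \emph{Mem. Amer. Math. Soc.} 109 (1994).
\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{GILN} C.~Gomez, G.~Iyer, H.~Le and A.~Novikov, An oscillator driven by algebraically decorrelating noise, arXiv:2107.07363.
\bibitem{Kha} R.~Z.~Khasminskii, A limit theorem for the solutions of differential equations with random right-hand sides, \emph{Theory Probab. Appl.} 11 (1966).
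\bibitem{KNR} T.~Komorowski, A.~Novikov and L.~Ryzhik, Homogenization driven by a fractional Brownian motion: the shear layer case, \emph{Multiscale Model. Simul.} 12 (2014).
\bibitem{Oel} K.~Oelschl\"ager, Homogenization of a diffusion process in a divergence-free random field, \emph{Ann. Probab.} 16 (1988).
\bibitem{PK} G.~C.~Papanicolaou and W.~Kohler, Asymptotic theory of mixing stochastic ordinary differential equations, \emph{Comm. Pure Appl. Math.} 27 (1974).
\bibitem{PW} M.~Peligrad and W.~B.~Wu, Central limit theorem for Fourier transforms of stationary processes, \emph{Ann. Probab.} 38 (2010), 2009--2022.
\bibitem{Sul} O.~Sultanov, Capture into parametric autoresonance in the presence of noise, arXiv:1702.06352.
\bibitem{Yan} S.~Yan, Fast-oscillating random perturbations of Hamiltonian systems, arXiv:2307.14597.
\end{thebibliography}
\end{document}
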